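\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title{How Unexpected Can an Expectation Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two random vectors in \(\R^n\) can share all their \(k\)-dimensional marginals and still have coordinate sums with different finite expectations. Whitmeyer showed that this is possible exactly when \(k<n/2\). We determine how large the difference can be. In units of \(\limsup_{t\to\infty}t\sum_i\PP(|X_i|>t)\), its maximum is \(\log(n-1)\) for \(k=1\), is \(\log(n/k^2)-\log\log(en/k^2)+O(1)\) for \(2\le k\le\sqrt n\), and decays like \(\exp(-\Theta(k^2/n))\) for \(\sqrt n\le k<n/2\). Thus, marginals of dimension of order \(\sqrt n\) are necessary and sufficient to fix the expectation to any given accuracy. The proof rests on an exact formula that expresses the failure of linearity through Shannon entropies. The same formula yields the exact set of possible expectations for the \(k\)-marginals of every \(1\)-stable vector, and for one-dimensional marginals with Cauchy-type tails.
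\end{abstract}

\maketitle

\section{The marginal discrepancy of sums}

Simons \cite{Simons} showed that the laws of \(X\) and \(Y\) fix the value of \(\E(X+Y)\) whenever it is defined, and that the analogous statement for three summands fails. Two later results delimit this failure. Puccetti, Rigo, Wang and Wang \cite{PRWW} measured it in one case, after an earlier example of Chen and Shepp \cite{ChenShepp}: the average of \(n\) standard Cauchy variables can equal the constant \(c\) if and only if \(|c|\le\log(n-1)/\pi\). Whitmeyer \cite{Whitmeyer} found how much information removes it: the \(k\)-dimensional marginals always fix the expectation of a sum of \(n\) variables if and only if \(k\ge n/2\). Between these results lies the general question. Given the \(k\)-dimensional marginals, which values can the expectation take, and how far apart can they be?

Throughout, \(n\ge2\), \(1\le k\le n\), \(\N\coloneqq\{0,1,\ldots\}\), and \(0\log0=0\). For \(x\in\R^n\), let \(S(x)\coloneqq\sum_ix_i\), \(\|x\|\coloneqq\sum_i|x_i|\), and \(x_F\coloneqq(x_i)_{i\in F}\). For random vectors in \(\R^n\), write \(X\sim_kY\) if \(X_F\) and \(Y_F\) have the same law whenever \(|F|\le k\). Any discrepancy can be inflated by rescaling, so we need a unit. We use the \emph{tail weight}
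\[
\tau(X)\coloneqq\limsup_{t\to\infty}\,t\sum_{i=1}^n\PP(|X_i|>t).
\]
It scales like an expectation, depends only on the one-dimensional marginals, and vanishes for integrable vectors.

\begin{definition}
The \emph{marginal discrepancy} \(\Delta(n,k)\) is the least constant such that
\[
|\E S(X)-\E S(Y)|\le\Delta(n,k)\,\tau(X)
\]
whenever \(X\sim_kY\), \(\tau(X)<\infty\), and both sums are integrable.\footnote{Infinite expectations add no new cases; see Remark \ref{rem:infinite}.}
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) for which the following hold.
\begin{enumerate}
\item[(i)] \(\Delta(n,1)=\log(n-1)\).
\item[(ii)] If \(2\le k\le\sqrt n\) and \(L\coloneqq\log(n/k^2)\), then
\[
L-\log(1+L)-9\le\Delta(n,k)\le L-\log(1+L)+2.
\]
\item[(iii)] If \(\sqrt n\le k<n/2\), then
\[
e^{-Ck^2/n}\le\Delta(n,k)\le5e^{-k^2/(6n)}.
\]
\item[(iv)] If \(k\ge n/2\), then \(\Delta(n,k)=0\).
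\end{enumerate}
\end{theorem}

Part (iv) and the positivity of \(\Delta(n,k)\) for \(k<n/2\) follow from \cite{Whitmeyer}. The theorem shows that there is an earlier threshold at \(\sqrt n\), and that just below \(n/2\) the paradox is exponentially small. For \(0<\varepsilon\le1/2\), the least \(k\) with \(\Delta(n,k)\le\varepsilon\) is, up to absolute constant factors,
\[
\min\left\{n,\sqrt{n\log(1/\varepsilon)}\right\}.
\]

The worst case is attained by Cauchy variables with a constant sum. For \(k=1\), the next statement is the theorem of \cite{PRWW}.

\begin{theorem}\label{thm:cauchy}
There is a vector \(X\) of \(n\) standard Cauchy variables with \(X\sim_k-X\) and \(S(X)/n=c\) almost surely if and only if \(|c|\le\Delta(n,k)/\pi\).
\end{theorem}

We also treat prescribed marginals. Let
\[
I_k(X)\coloneqq\{\E S(Y)\colon Y\sim_kX,\ \E|S(Y)|<\infty\}.
\]
Theorem \ref{thm:stable} below identifies \(I_k(X)\) for every \(k\) and every \(1\)-stable \(X\). For \(k=1\), stability is not needed.

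\begin{theorem}\label{thm:range}
Suppose there are \(p_i,q_i\ge0\) such that, for each \(i\),
\begin{equation}\label{eq:tails}
\int_1^\infty\left(\left|\PP(X_i>t)-\frac{p_i}t\right|+\left|\PP(X_i<-t)-\frac{q_i}t\right|\right)dt<\infty.
\end{equation}
Let \(\mathcal W\) be the set of nonnegative \(n\times n\) matrices with zero diagonal, row sums \(p_i\), and column sums \(q_j\). If \(\mathcal W\) is empty, so is \(I_1(X)\). Otherwise, the limit \(m\coloneqq\lim_{t\to\infty}\sum_i\E[X_i;|X_i|\le t]\) exists, and
\[
I_1(X)=\Big[m+J-\sum_jq_j\log q_j,\ \ m-J+\sum_ip_i\log p_i\Big],
\]
where \(J\coloneqq\min_{w\in\mathcal W}\sum_{i,j}w_{ij}\log w_{ij}\).
\end{theorem}

For general one-dimensional marginals, necessary conditions on the value of a constant sum are given in \cite{PRWW,BLLW} in terms of averaged quantiles.

The argument runs as follows. We first compute the failure of linearity exactly, as an entropy integrated over the directions in which \(X\) is large. Stable laws realize every such integral, which turns \(\Delta(n,k)\) into a problem of uniform approximation. The use of stable laws, and of words over a small alphabet in the lower bound, comes from \cite{Whitmeyer}. We then compare the approximation problem, from both sides, with that of making a polynomial large at \(0\) and small at \(1,\ldots,n\). The latter problem also produces the threshold \(\sqrt n\) in approximate inclusion--exclusion, found by Linial and Nisan \cite{LinialNisan}; see also \cite{KLS}.

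\subsection{The entropy formula}

Let \(\Sph\coloneqq\{a\in\R^n\colon\|a\|=1\}\) and \(K\coloneqq\{a\in\Sph\colon S(a)=0\}\). Measures on \(\Sph\) are finite and positive unless called signed. \emph{Homogeneous} means positively homogeneous of degree one. Define
\[
\eta(x)\coloneqq\sum_{i=1}^nx_i\log\frac{|x_i|}{\|x\|},\qquad\eta(0)\coloneqq0.
\]
This function is continuous, odd, homogeneous, and invariant under permutations. When \(S(x)=0\), it equals \(\sum_ix_i\log|x_i|\) and coincides with Ribe's functional \cite{Ribe}.

For \(a\in K\), the vectors \(2a^+\) and \(2a^-\) are probability vectors with disjoint supports. Writing \(H\) for Shannon entropy and \(s(a)\) for the number of nonzero coordinates of \(a\), we have
\begin{equation}\label{eq:eta}
\eta(a)=\tfrac12\left(H(2a^-)-H(2a^+)\right),\qquad|\eta(a)|\le\tfrac12\log(s(a)-1).
\end{equation}

Let \(V_k\) be the linear span of the continuous homogeneous functions on \(\R^n\) that depend on at most \(k\) coordinates. For measures on \(\Sph\), write \(\Gamma\sim_k\Gamma'\) if \(\int h\,d\Gamma=\int h\,d\Gamma'\) for all \(h\in V_k\). Since \(\|\cdot\|\in V_1\), such measures have equal mass.

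For a random vector \(X\) and \(T\ge e\), define a measure \(\Gamma^X_T\) on \(\Sph\) and a number \(m_T(X)\) by
\begin{align*}
\int f\,d\Gamma^X_T&\coloneqq\frac1{\log T}\,\E\left[\|X\|f\left(\frac X{\|X\|}\right);0<\|X\|\le T\right],\\
m_T(X)&\coloneqq\frac1{\log T}\sum_i\E\left[X_i\log^+\frac T{|X_i|}\right]
=\frac1{\log T}\int_0^T\sum_i\E[X_i;|X_i|\le t]\,\frac{dt}t.
\end{align*}
Note that \(m_T(X)\) depends only on the one-dimensional marginals.

\begin{lemma}[Entropy formula]\label{lem:entropy}
Suppose \(\tau(X)<\infty\), and let \(T\to\infty\).
\begin{enumerate}
\item[(a)] If \(h\) is continuous, homogeneous, and depends only on \(x_F\), then
\[
\int h\,d\Gamma^X_T=\frac1{\log T}\,\E[h(X);\|X_F\|\le T]+o(1).
\]
\item[(b)] \(\limsup\Gamma^X_T(\Sph)\le\tau(X)\).
\item[(c)] If \(S(X)\) is integrable, then every weak limit point of \(\Gamma^X_T\) is carried by \(K\), and
\[
\E S(X)=m_T(X)+\int\eta\,d\Gamma^X_T+o(1).
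\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(\tau(X)<\infty\),
\begin{equation}\label{eq:weak}
T\,\PP(\|X\|>T)\le T\sum_i\PP(|X_i|>T/n)=O(1).
\end{equation}
In (a), the error is \(\E[h(X);\|X_F\|\le T<\|X\|]/\log T\), up to sign. As \(|h(x)|\) is at most a constant times \(\|x_F\|\), this tends to zero by \eqref{eq:weak}. For (b), apply (a) to each \(|x_i|\) and use \(\E[|X_i|;|X_i|\le T]\le\int_0^T\PP(|X_i|>t)\,dt\).

The first claim in (c) holds because \(\int|S|\,d\Gamma^X_T\le\E|S(X)|/\log T\). For the second, observe that \(|u|\log^+(T/|u|)\le T\) for all real \(u\). By \eqref{eq:weak}, the event \(\{\|X\|>T\}\) therefore contributes \(o(1)\) to \(m_T(X)\). On \(\{0<\|X\|\le T\}\),
\[
\sum_iX_i\log^+\frac T{|X_i|}=S(X)\log\frac T{\|X\|}-\eta(X).
\]
Hence,
\[
m_T(X)=\E\left[S(X)\frac{\log^+(T/\|X\|)}{\log T};X\ne0\right]-\int\eta\,d\Gamma^X_T+o(1).
\]
The integrand in the first term tends to \(S(X)\). Its modulus is at most \(|S(X)|+\|X\|\log^+(1/\|X\|)\le|S(X)|+1\), so dominated convergence finishes the proof.
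\end{proof}

\begin{remark}\label{rem:infinite}
Let \(u^{(t)}\) denote the point of \([-t,t]\) nearest to \(u\). The numbers \(S(x)^{(t)}\) and \(\sum_ix_i^{(t)}\) agree when \(\|x\|\le t\), and always differ by at most \((n+1)t\). If \(X\sim_1Y\) and \(\tau(X)<\infty\), then \eqref{eq:weak} shows that \(\E S(X)^{(t)}-\E S(Y)^{(t)}\) stays bounded. So if both expectations are defined in \([-\infty,\infty]\) and one is infinite, they are equal.
\end{remark}

\subsection{From measures on the sphere to probability laws}

For \(t,a\in\R^n\), let
\[
\phi_t(a)\coloneqq\frac\pi2|t\cdot a|+\ii\,(t\cdot a)\log|t\cdot a|-\ii\sum_jt_ja_j\log|a_j|.
\]
The last term makes \(\phi_t\) homogeneous in \(a\). It is linear in \(t\), so below it only affects the location.

We use two standard facts \cite[\S\S2.3, 4.4]{ST}. First, the \(1\)-stable laws on \(\R^n\) are exactly the laws \(\mu_{\Gamma,\delta}\) with characteristic functions
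\[
\hat\mu_{\Gamma,\delta}(t)=\exp\left(\ii\,\delta\cdot t-\int\phi_t\,d\Gamma\right),
\]
where \(\delta\in\R^n\) and \(\Gamma\) is a measure on \(\Sph\). Second, if \(X\) has this law, then \(r\,\PP(X/r\in\cdot)\) converges as \(r\to\infty\) to the L\'evy measure, on every continuity set bounded away from the origin. In polar coordinates \(x=ua\), the L\'evy measure is \(u^{-2}\,du\,\Gamma(da)\).

\begin{lemma}[Stable realization]\label{lem:stable}
Let \(X\) and \(X'\) have laws \(\mu_{\Gamma,\delta}\) and \(\mu_{\Gamma',\delta}\).
\begin{enumerate}
\item[(a)] \(\tau(X)=\Gamma(\Sph)\), and \(\Gamma^X_T\to\Gamma\) weakly.
\item[(b)] If \(\Gamma\sim_k\Gamma'\), then \(X\sim_kX'\).
\item[(c)] If \(\Gamma\) is carried by \(K\), then \(S(X)=S(\delta)+\int\eta\,d\Gamma\) almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
The second fact gives \(r\,\PP(|X_i|>r)\to\int|a_i|\,d\Gamma\), so \(\tau(X)=\Gamma(\Sph)\). For continuous \(f\), it also shows that \(g(r)\coloneqq\E[f(X/\|X\|);\|X\|>r]\) satisfies \(rg(r)\to\int f\,d\Gamma\). Therefore,
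\[
\int f\,d\Gamma^X_T=\frac1{\log T}\left(\int_0^Tg(r)\,dr-Tg(T)\right)\to\int f\,d\Gamma.
\]
If \(t\) has at most \(k\) nonzero coordinates, the real and imaginary parts of \(\phi_t\) lie in \(V_k\), which proves (b). If \(t=(u,\ldots,u)\) and \(a\in K\), then \(\phi_t(a)=-\ii u\,\eta(a)\), which proves (c).
\end{proof}

\begin{proposition}[Duality]\label{prop:dual}
We have
\[
\Delta(n,k)=\max_{\Gamma\sim_k\Gamma'}\int\eta\,d(\Gamma-\Gamma')=2\inf_{h\in V_k}\max_{a\in K}|\eta(a)-h(a)|,
\]
where \(\Gamma\) and \(\Gamma'\) range over probability measures on \(K\).
\end{proposition}

\begin{proof}
The first maximum exists by compactness; call it \(D\). Suppose \(X\sim_kY\), \(\tau(X)<\infty\), and both sums are integrable. By Lemma \ref{lem:entropy}, along some sequence \(T\to\infty\), the measures \(\Gamma^X_T\) and \(\Gamma^Y_T\) converge to measures \(\Gamma\sim_k\Gamma'\) on \(K\) of mass at most \(\tau(X)\). Since \(m_T(X)=m_T(Y)\),
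\[
|\E S(X)-\E S(Y)|=\left|\int\eta\,d(\Gamma-\Gamma')\right|\le D\,\tau(X).
\]
By Lemma \ref{lem:stable}, the stable laws built from a maximizing pair give equality with \(\tau(X)=1\). Hence, \(\Delta(n,k)=D\).

Let \(d\) be the infimum on the right. Subtracting \(h\in V_k\) from \(\eta\) does not change \(\int\eta\,d(\Gamma-\Gamma')\), so \(0\le D\le2d\). If \(d>0\), the Hahn--Banach and Riesz theorems provide a signed measure \(\Lambda\) on \(K\), of total variation one, that annihilates \(V_k\) and has \(\int\eta\,d\Lambda=d\). In particular, \(\Lambda(K)=0\). Thus, \(2\Lambda^+\sim_k2\Lambda^-\) are probability measures, and \(D\ge2d\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
A vector of standard Cauchy variables has tail weight \(2n/\pi\). Comparing \(X\) with \(-X\) shows that the condition is necessary.

For the converse, take a maximizing pair \(\Gamma,\Gamma'\) in Proposition \ref{prop:dual}, averaged over coordinate permutations. Write \(\check\Gamma\) for the image of \(\Gamma\) under \(a\mapsto-a\), and put \(\Gamma_1\coloneqq\frac n\pi(\Gamma+\check\Gamma')\). Then \(\Gamma_1\sim_k\check\Gamma_1\) and
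\[
\int\eta\,d\Gamma_1=-\int\eta\,d\check\Gamma_1=\frac n\pi\,\Delta(n,k).
\]
So some convex combination \(\Gamma_2\) of \(\Gamma_1\) and \(\check\Gamma_1\) has \(\int\eta\,d\Gamma_2=nc\). Let \(X\) have law \(\mu_{\Gamma_2,0}\). Then \(-X\) has law \(\mu_{\check\Gamma_2,0}\), and Lemma \ref{lem:stable} gives \(X\sim_k-X\) and \(S(X)=nc\). Finally, \(\int a_j\,d\Gamma_2=0\) and \(\int|a_j|\,d\Gamma_2=2/\pi\), so each \(X_j\) has characteristic function \(e^{-|u|}\).
\end{proof}

\subsection{Prescribed marginals}

In the next theorem, the competitors \(Y\) in the definition of \(I_k(X)\) are arbitrary random vectors.

\begin{theorem}\label{thm:stable}
If \(X\) has law \(\mu_{\Gamma_0,\delta}\), then
\[
I_k(X)=\left\{S(\delta)+\int\eta\,d\Gamma\colon\Gamma\text{ is carried by }K,\ \Gamma\sim_k\Gamma_0\right\}.
\]
This set is empty or a compact interval. Each of its points is attained by a vector whose sum is constant.
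\end{theorem}

\begin{proof}
The admissible \(\Gamma\) form a compact convex set. By Lemma \ref{lem:stable}, the law \(\mu_{\Gamma,\delta}\) attains the corresponding value with a constant sum.

Conversely, let \(Y\sim_kX\) have an integrable sum, and let \(\Gamma\) be a limit point of \(\Gamma^Y_T\). By Lemmas \ref{lem:entropy} and \ref{lem:stable}(a), \(\Gamma\) is admissible. Let \(Z\) have law \(\mu_{\Gamma,\delta}\). Then \(Z\sim_kY\) and \(\Gamma^Z_T\to\Gamma\), so the entropy formula gives \(\E S(Y)=\E S(Z)=S(\delta)+\int\eta\,d\Gamma\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By \eqref{eq:tails}, \(\int_t^{\lambda t}\PP(X_i>u)\,du\to p_i\log\lambda\) for each \(\lambda>1\). The integrand is monotone, so letting \(\lambda\downarrow1\) yields \(t\,\PP(X_i>t)\to p_i\). Likewise, \(t\,\PP(X_i<-t)\to q_i\). In particular, \(\tau(X)<\infty\).

Let \(\mathcal G\) be the compact convex set of measures on \(K\) with \(\int a_i^+\,d\Gamma=p_i\) and \(\int a_i^-\,d\Gamma=q_i\) for all \(i\). If \(Y\sim_1X\) has an integrable sum, then Lemma \ref{lem:entropy}, applied with \(h(x)=x_i^\pm\), places every limit point of \(\Gamma^Y_T\) in \(\mathcal G\). Each \(\Gamma\in\mathcal G\) produces a matrix in \(\mathcal W\), namely
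\begin{equation}\label{eq:w}
w_{ij}\coloneqq2\int a_i^+a_j^-\,d\Gamma.
\end{equation}
This settles the case of empty \(\mathcal W\).

Now suppose \(\mathcal W\) is nonempty, so that \(\sum_ip_i=\sum_iq_i\). By \eqref{eq:tails},
\[
\sum_i\E X_i^{(t)}=\int_0^t\sum_i\left(\PP(X_i>u)-\PP(X_i<-u)\right)du
\]
has a finite limit. It differs from \(\sum_i\E[X_i;|X_i|\le t]\) by a quantity tending to \(\sum_i(p_i-q_i)=0\). Hence, \(m\) exists, equals this limit, and \(m_T(X)\to m\). The entropy formula now gives
\[
I_1(X)\subseteq\left\{m+\int\eta\,d\Gamma\colon\Gamma\in\mathcal G\right\}.
\]

For the reverse inclusion, take \(\Gamma\in\mathcal G\), of mass \(g\). If \(g=0\), put \(Z\coloneqq0\). Otherwise, put \(Z\coloneqq gA/U\), where \(A\) has law \(\Gamma/g\) and \(U\) is an independent uniform variable on \((0,1)\). Then \(S(Z)=0\) and \(\Gamma^Z_T\to\Gamma\). For large \(t\), we have \(\PP(Z_i>t)=p_i/t\) and \(\PP(Z_i<-t)=q_i/t\). The preceding paragraph and the entropy formula, applied to \(Z\), show that \(\sum_i\E Z_i^{(t)}\to-\int\eta\,d\Gamma\).

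On an enlarged probability space, let \(Y_i\) have the law of \(X_i\) and be comonotone with \(Z_i\). Then \(\E|Y_i-Z_i|\) is the \(L^1\) distance between their distribution functions, which is finite by \eqref{eq:tails}. Thus, \(S(Y)\) is integrable, and by dominated convergence,
\[
\E S(Y)=\sum_i\E(Y_i-Z_i)=\lim_{t\to\infty}\sum_i\E\left(Y_i^{(t)}-Z_i^{(t)}\right)=m+\int\eta\,d\Gamma.
\]

It remains to find the extreme values of \(\int\eta\,d\Gamma\) on \(\mathcal G\). By \eqref{eq:eta}, \(\eta(a)\le\sum_ia_i^+H(2a^-)\) on \(K\). Apply Jensen's inequality to the concave function \(H\) and each probability measure \(a_i^+\,d\Gamma/p_i\) with \(p_i>0\). With \(w\) as in \eqref{eq:w} and \(w_i\) its \(i\)th row,
\[
\int\eta\,d\Gamma\le\sum_{i\colon p_i>0}p_iH(w_i/p_i)=\sum_ip_i\log p_i-\sum_{i,j}w_{ij}\log w_{ij}\le\sum_ip_i\log p_i-J.
\]
For equality, take a minimizing \(w\in\mathcal W\) and put mass \(2p_i\) at the point \(\frac12(e_i-w_i/p_i)\) whenever \(p_i>0\). Here \(e_i\) is the \(i\)th unit vector, and the resulting measure belongs to \(\mathcal G\) because \(w_{ii}=0\). The reflection \(a\mapsto-a\) exchanges \(p\) and \(q\) and gives the other endpoint.
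\end{proof}

\begin{remark}
Theorems \ref{thm:range} and \ref{thm:stable} together give all possible constant sums of Cauchy variables with arbitrary scales. For example, take three centered Cauchy laws whose scales \(\sigma_i\) are the sides of a triangle with semiperimeter \(\sigma\). Then \(p_i=q_i=\sigma_i/\pi\), and by convexity the minimizer is the unique symmetric matrix in \(\mathcal W\). The sum can equal the constant \(c\) exactly when
\[
\pi|c|\le\sum_{i=1}^3\big(\sigma_i\log\sigma_i-2(\sigma-\sigma_i)\log(\sigma-\sigma_i)\big).
\]
\end{remark}

\subsection{Polynomials on the integers}

For an integer \(M\ge1\), let \(\kappa(M,k)\) be the infimum of \(\max_{r=1,\ldots,M}|R(r)|\) over real polynomials of degree less than \(k\) with \(R(0)=1\). The behavior of this quantity is well known \cite{EZ,CR,BCWZ}. We record the estimates we need, with proofs for the sake of the constants.

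\begin{lemma}\label{lem:poly}
\leavevmode
\begin{enumerate}
\item[(a)] For every integer \(l\ge2\), there is a polynomial \(\Phi\) of degree \(l-1\) with \(\Phi(0)=1\) and
\[
0\le\Phi(r)\le\left(1+\frac{l^2r}{\pi^2M}\right)^{-1}\qquad(0\le r\le M).
\]
\item[(b)] For \(1\le k\le M\), the minimum of \(\sum_{r=1}^MR(r)^2\) over polynomials of degree less than \(k\) with \(R(0)=1\) is \(1/(B-1)\), where
\[
B\coloneqq\prod_{j=1}^k\frac{M+j}{M+1-j},\qquad\frac{k^2}{M+1}\le\log B\le\frac{k^2}{M+1-k}.
\]
\item[(c)] \(\kappa(M,k)\ge1-2k^2/M\).
\item[(d)] If \(M\ge2\) and \(k'\coloneqq k+\lceil\sqrt M\rceil-1\le M\), then
\[
\kappa(M,k)\ge\frac1\pi\exp\left(-\frac{k'^2}{2(M+1-k')}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the Fej\'er kernel, \(\Phi(M\sin^2\theta)\coloneqq\sin^2(l\theta)/(l^2\sin^2\theta)\). When \(\sin(l\theta)\ne0\), the identity \(l^2\csc^2(l\theta)=\sum_{j=0}^{l-1}\csc^2(\theta+j\pi/l)\) gives
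\[
\frac1{\Phi(M\sin^2\theta)}=1+\sin^2\theta\sum_{j=1}^{l-1}\csc^2(\theta+j\pi/l).
\]
Two of the \(l\) points \(\theta+j\pi/l\) lie within \(\pi/l\) of \(\pi\mathbb Z\). One of them has \(j\ne0\), so the last sum is at least \(l^2/\pi^2\).

For (b), use the discrete Chebyshev polynomials
\[
Q_d(r)\coloneqq{}_3F_2(-d,d+1,1-r;1,1-M;1),\qquad0\le d<M.
\]
They are orthogonal on \(\{1,\ldots,M\}\), and \(\sum_rQ_d(r)^2=M\lambda_d/(2d+1)\), where \(\lambda_d\coloneqq\prod_{j=1}^d\frac{M+j}{M-j}\) \cite[\S9.5]{Koekoek}. The Chu--Vandermonde identity gives \(Q_d(0)=\lambda_d\). By the Cauchy--Schwarz inequality and its equality case, the reciprocal of the minimum is
\[
\frac1M\sum_{d=0}^{k-1}(2d+1)\lambda_d=\frac{(M+k)\lambda_{k-1}}M-1=B-1.
\]
The sum telescopes because \((2d+1)\lambda_d=(M+d+1)\lambda_d-(M+d)\lambda_{d-1}\) for \(d\ge1\). The bounds on \(\log B\) follow by summing
\[
\frac{2j-1}{M+1/2}\le\log\frac{M+j}{M+1-j}\le\frac{2j-1}{M+1-j}.
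\]

Now let \(R\) be a competitor for \(\kappa(M,k)\), and put \(\varepsilon\coloneqq\max_{r=1,\ldots,M}|R(r)|\) and \(b\coloneqq\max_{[0,M]}|R|\ge1\). Markov's inequality gives \(|R'|\le2k^2b/M\) on \([0,M]\), so \(b\le\varepsilon+2k^2b/M\). This proves (c). For (d), take \(l=\lceil\sqrt M\rceil\) in (a). The polynomial \(R\Phi\) has degree less than \(k'\), and
\[
\sum_{r=1}^M(R\Phi)(r)^2\le\varepsilon^2\int_0^\infty(1+r/\pi^2)^{-2}\,dr=\pi^2\varepsilon^2.
\]
Apply (b) with \(k'\) in place of \(k\).
\end{proof}

\subsection{The upper bound}

On \(K\), the value of \(\sum_ia_i\log(|a_i|/b)\) is the same for every \(b>0\). Any nonzero coordinate can therefore serve as a reference scale, and with that scale each term is homogeneous and involves few coordinates. The difficulty is to locate a nonzero coordinate, and this is where inclusion--exclusion enters.

\begin{lemma}[Inclusion--exclusion]\label{lem:ie}
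Let \(\Gamma\sim_k\Gamma'\) be measures on \(K\), and let \(R\) be a polynomial of degree less than \(k\) with \(R(0)=1\). Then
\[
\int\eta\,d(\Gamma-\Gamma')=\int R(s(a))\,\eta(a)\,d(\Gamma-\Gamma')(a).
\]
Consequently, \(\Delta(n,k)\le\max_{r=2,\ldots,n}|R(r)|\log(r-1)\).
\end{lemma}

\begin{proof}
For nonempty \(F\), let \(b_F(x)\coloneqq\min_{j\in F}|x_j|\). Since \(s(a)=\sum_j\1\{a_j\ne0\}\), the function \(1-R(s(a))\) is a linear combination of the indicators \(\1\{b_F(a)>0\}\) with \(1\le|F|\le k-1\). It suffices to prove, for each such \(F\), that \(\eta\,\1\{b_F>0\}\) has the same integral under \(\Gamma\) and \(\Gamma'\).

For \(\varepsilon>0\), define
\[
h_\varepsilon(x)\coloneqq-\sum_{i\colon x_i\ne0}x_i\log\left(1+\frac{b_F(x)}{\varepsilon|x_i|}\right).
\]
The \(i\)th term is homogeneous and depends only on the coordinates in \(F\cup\{i\}\). It is continuous, since its modulus is at most \((|x_i|b_F(x)/\varepsilon)^{1/2}\). Thus, \(h_\varepsilon\in V_k\). For \(a\in K\),
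\[
h_\varepsilon(a)=\eta(a)-\psi(a,b_F(a)/\varepsilon),\qquad\psi(a,u)\coloneqq\sum_ia_i\log(|a_i|+u).
\]
The function \(\psi\) is bounded on \(K\times[0,1]\), and \(\psi(a,0)=\eta(a)\). For \(u>0\), the identity \(S(a)=0\) gives
\[
|\psi(a,u)|=\Big|\sum_ia_i\log(1+|a_i|/u)\Big|\le1/u.
\]
Hence, as \(\varepsilon\downarrow0\), the functions \(h_\varepsilon\) converge boundedly on \(K\) to \(\eta\,\1\{b_F>0\}\). This proves the identity. The consequence follows from \eqref{eq:eta} and Proposition \ref{prop:dual}.
\end{proof}

\begin{remark}
Suppose the measure \(\Gamma_0\) in Theorem \ref{thm:stable} gives no mass to the coordinate hyperplanes. For every \(\Gamma\sim_2\Gamma_0\),
\[
\int s\,d\Gamma=\lim_{\varepsilon\downarrow0}\sum_{i,j}\int\min\{|a_i|,|a_j|/\varepsilon\}\,d\Gamma=n\,\Gamma(\Sph),
\]
so \(s=n\) almost everywhere. Taking \(R(r)=1-r/n\) shows that \(I_2(X)\) has at most one point. For these vectors, pairs determine the expectation in every dimension.
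\end{remark}

\begin{lemma}[Upper bound]\label{lem:upper}
If \(2\le k\le\sqrt n\) and \(L=\log(n/k^2)\), then \(\Delta(n,k)\le L-\log(1+L)+2\). If \(k\ge\sqrt n\), then
\[
\Delta(n,k)\le3\exp\left(-\frac{(k-\sqrt n)^2}{2(n+1)}\right).
\]
\end{lemma}

\begin{proof}
For \(L\ge0\), put \(w\coloneqq L-\log(1+L)+2\) and \(b\coloneqq\pi^2e^L\). Since \(w\ge(1+L)/2\) and \(\log(2\pi^2)<3\), we have \(\log(b/w)-1\le w\). Bounding the logarithm by its tangent at \(b/w\) gives
\begin{equation}\label{eq:tangent}
\log r\le\log(b/w)-1+wr/b\le w\,(1+r/b)\qquad(r>0).
\end{equation}
For the first claim, take \(\Phi\) from Lemma \ref{lem:poly}(a) with \(M=n\) and \(l=k\). By \eqref{eq:tangent}, \(\Phi(r)\log r\le w\) on \([1,n]\), and Lemma \ref{lem:ie} applies with \(R=\Phi\).

For the second, take \(l=\lceil\sqrt n\rceil\le k\) instead. By \eqref{eq:tangent} with \(L=0\), \(\Phi(r)\log r\le2\) on \([1,n]\). Let \(Q\) be the minimizer and \(B\) the constant in Lemma \ref{lem:poly}(b), with \(M=n\) and \(k-l+1\) in place of \(k\). Both \(\Phi\) and \(\Phi Q\) have degree less than \(k\), so
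\[
\Delta(n,k)\le2\min\left\{1,(B-1)^{-1/2}\right\}\le3B^{-1/2}.
\]
Since \(k-l+1\ge k-\sqrt n\), we have \(\log B\ge(k-\sqrt n)^2/(n+1)\).
\end{proof}

\subsection{The finite constructions and the lower bound}

We test the approximation problem of Proposition \ref{prop:dual} on words over a finite alphabet \(A\subset\R\setminus\{0\}\), padded with zeros. For \(N\in\R^A\), write \(|N|\coloneqq\sum_{v\in A}N_v\) and \(\omega(N)\coloneqq\sum_{v\in A}vN_v\). The first step is the symmetrization of Minsky and Papert \cite{MP}.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let \(h\in V_k\) and \(\varepsilon\coloneqq\max_K|\eta-h|\). There is a polynomial \(G\) on \(\R^A\), of degree at most \(k\) and with \(G(0)=0\), such that
\begin{enumerate}
\item[(a)] \(|G(N)|\le\varepsilon\sum_v|v|N_v\) whenever \(N\in\N^A\), \(|N|\le n\), and \(\omega(N)=0\);
\item[(b)] \(d\cdot\nabla G(0)=\sum_vd_v\,v\log|v|\) whenever \(d\in\R^A\) and \(\omega(d)=0\).
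\end{enumerate}
\end{lemma}

\begin{proof}
Average \(h\) over coordinate permutations and take its odd part. The new function lies in \(V_k\) and still satisfies \(|\eta-h|\le\varepsilon\) on \(K\).

For \(N\in\N^A\) with \(|N|\le n\), let \(a(N)\in\R^n\) have \(N_v\) entries equal to \(v\), for each \(v\), and all other entries zero. Permute its entries uniformly at random. The probability that \(k\) given positions display a given pattern is a constant times a product of falling factorials in the \(N_v\) and \(n-|N|\), of total degree \(k\). Hence, \(h(a(N))=P(N)\) for a polynomial \(P\) of degree at most \(k\), and \(P(0)=0\). Set
\[
G(N)\coloneqq\sum_vN_v\,v\log|v|-P(N).
\]
If \(\omega(N)=0\), then \(G(N)=(\eta-h)(a(N))\), which gives (a).

Because \(h\) is odd and homogeneous, \(h(vx)=vh(x)\) for all real \(v\). The polynomials \(r\mapsto P(re_v)/v\), \(v\in A\), therefore agree at \(r=0,\ldots,n\). As \(k\le n\), they are identical. Thus, \(\partial_vP(0)/v\) does not depend on \(v\), which gives (b).
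\end{proof}

Two letters suffice when \(k\) is small compared with \(n\).

\begin{lemma}[Two letters]\label{lem:two}
For every integer \(\rho\) with \(2\le\rho\le n-1\),
\[
\Delta(n,k)\ge\kappa\left(\left\lfloor\frac n{\rho+1}\right\rfloor,k\right)\log\rho.
\]
\end{lemma}

\begin{proof}
Fix \(h\in V_k\), and apply Lemma \ref{lem:sym} with \(A=\{1,-\rho\}\) and \(d=\rho e_1+e_{-\rho}\). The polynomial \(R(r)\coloneqq-G(rd)/(r\rho\log\rho)\) has degree less than \(k\). By (b), \(R(0)=1\). By (a), \(|R(r)|\le2\varepsilon/\log\rho\) for all integers \(1\le r\le n/(\rho+1)\). Take the infimum over \(h\) and use Proposition \ref{prop:dual}.
\end{proof}

To reach \(n/2\), we need a quantitative counterpart of Whitmeyer's finite extension lemma \cite[Lemma 3]{Whitmeyer}. We obtain the signed weights from an explicit generating function.

\begin{lemma}[Four letters]\label{lem:four}
There is an absolute constant \(C_0>1\) such that \(\Delta(n,k)\ge C_0^{-k}\) whenever \(n\ge2k+1\).
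\end{lemma}

\begin{proof}
Let \(A=\{\pm1,\pm2\}\). In variables \((z_v)_{v\in A}\), put
\[
\alpha\coloneqq z_1z_{-1},\qquad\beta\coloneqq z_2z_{-2},\qquad\gamma\coloneqq z_2z_{-1}^2,\qquad\gamma'\coloneqq z_{-2}z_1^2,
\]
and \(f\coloneqq\alpha+\alpha\beta-\gamma-\gamma'\). Every monomial \(z^N\) that occurs here has \(\omega(N)=0\). Since \(\gamma\gamma'=\alpha^2\beta\), we have \(\alpha f=(\gamma-\alpha)(\gamma'-\alpha)\). Thus, \(f\) has degree four and vanishes to second order at \(z=(1,1,1,1)\). Near that point,
\[
\log\frac\gamma{\gamma'}=(\gamma-\gamma')\int_0^\infty\frac{du}{(u+\gamma)(u+\gamma')}=(\gamma-\gamma')\,g(\alpha-1,\beta-1,f),
\]
where
\[
g(x,y,w)\coloneqq\int_0^\infty\frac{du}{u^2+((1+x)(2+y)-w)u+(1+x)^2(1+y)}.
\]
The function \(g\) is analytic near the origin of \(\mathbb C^3\). So its Taylor coefficients satisfy \(|g_{ijl}|\le C_1^{1+i+j+l}\) for an absolute constant \(C_1\ge1\). Define
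\[
W(z)=\sum_NW_Nz^N\coloneqq(\gamma-\gamma')\sum_{i+j+2l\le k-1}g_{ijl}\,(\alpha-1)^i(\beta-1)^jf^l.
\]
If \(W_N\ne0\), then \(\omega(N)=0\) and \(|N|\le3+2(k-1)=2k+1\le n\). The sum of the absolute values of the coefficients is submultiplicative, so \(\sum_N|W_N|\le k^3(2C_1)^k\).

Substitute \(z_v=e^{\xi_v}\). Then \(\alpha-1\), \(\beta-1\), and \(\gamma-\gamma'\) are \(O(\|\xi\|)\), while \(f=O(\|\xi\|^2)\). Therefore,
\[
\sum_NW_Ne^{N\cdot\xi}=d\cdot\xi+O(\|\xi\|^{k+1}),\qquad d\coloneqq e_2-e_{-2}-2e_1+2e_{-1}.
\]
Fix \(h\in V_k\), and take \(G\) and \(\varepsilon\) from Lemma \ref{lem:sym}. Apply the differential operator \(G(\partial_\xi)\), which has order at most \(k\), and evaluate at \(\xi=0\). Since \(\omega(d)=0\),
\[
\sum_NW_NG(N)=d\cdot\nabla G(0)=4\log2.
\]
By Lemma \ref{lem:sym}(a), the left side is at most \(2(2k+1)k^3(2C_1)^k\varepsilon\). Hence, \(2\varepsilon\ge C_0^{-k}\) for a suitable \(C_0\), and Proposition \ref{prop:dual} completes the proof.
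\end{proof}

\begin{remark}
When \(k/\sqrt n\to\infty\) and \(k/n\to0\), Lemmas \ref{lem:poly}(d), \ref{lem:upper}, and \ref{lem:two}, the last with \(\rho=2\), give
\[
\left(\tfrac12-o(1)\right)\frac{k^2}n\le\log\frac1{\Delta(n,k)}\le\left(\tfrac32+o(1)\right)\frac{k^2}n.
\]
We have not determined the exact constant in this exponent.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), Lemma \ref{lem:ie} with \(R=1\) gives \(\Delta(n,1)\le\log(n-1)\), which settles \(n=2\). For \(n\ge3\), Lemma \ref{lem:two} with \(\rho=n-1\) gives the reverse inequality, because \(\kappa(1,1)=1\).

For (ii), the upper bound is in Lemma \ref{lem:upper}. For the lower bound, let \(\rho\coloneqq\lfloor e^L/(1+L)\rfloor\ge1\), so that
\[
L-\log(1+L)-\log2\le\log\rho\le L.
\]
It suffices to show that \(\Delta(n,k)\ge\log\rho-8\), which is trivial if \(\rho=1\). Otherwise, \(n/(\rho+1)\ge k^2(1+L)/2\ge2\), and so \(\lfloor n/(\rho+1)\rfloor\ge k^2(1+L)/4\). Lemmas \ref{lem:two} and \ref{lem:poly}(c) then yield
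\[
\Delta(n,k)\ge\left(1-\frac8{1+L}\right)\log\rho\ge\log\rho-8.
\]

For (iii), the upper bound follows from Lemma \ref{lem:upper}, since \((k-\sqrt n)^2\ge k^2/2-n\), \(2(n+1)\le3n\), and \(3e^{1/3}<5\). For the lower bound, suppose first that \(\sqrt n\le k\le n/12\). With \(M=\lfloor n/3\rfloor\), the integer \(k'\) of Lemma \ref{lem:poly}(d) satisfies \(k'\le2k\) and \(M+1-k'\ge n/6\). Lemma \ref{lem:two} with \(\rho=2\) gives
\[
\Delta(n,k)\ge\frac{\log2}\pi\,e^{-12k^2/n}\ge e^{-14k^2/n}.
\]
If instead \(n/12<k<n/2\), then \(k\le12k^2/n\), and Lemma \ref{lem:four} gives \(\Delta(n,k)\ge C_0^{-12k^2/n}\).

Part (iv) is the upper bound of \cite{Whitmeyer}, and it can also be read off from Proposition \ref{prop:dual}. Split the coordinates into two sets \(F_1,F_2\) of size at most \(k\). The function
\[
h(x)\coloneqq\sum_{j=1}^2\Big(\sum_{i\in F_j}x_i\log|x_i|-S(x_{F_j})\log|S(x_{F_j})|\Big)
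\]
lies in \(V_k\). On \(K\), we have \(S(x_{F_1})=-S(x_{F_2})\), so \(h=\eta\) there. Hence, \(\Delta(n,k)=0\).
\end{proof}

\end{document}
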